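\documentclass[reqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\child}[1]{\mathsf{Chi}(#1)}
\newcommand{\childn}[2]{\mathsf{Chi}^{\langle #1\rangle}(#2)}
\newcommand{\parent}[1]{\mathsf{par}(#1)}
\newcommand{\parentn}[2]{\mathsf{par}^{\langle #1\rangle}(#2)}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\kT}{k_{\mathscr T}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[The Analytic Model for Shifts on Trees]
{A Short Proof of the Analytic Model for \\ Left-Invertible Weighted Shifts on Directed Trees}
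\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a left-invertible weighted shift on a rooted directed tree of finite branching index. A theorem of Chavan and Trivedi represents $S$ as multiplication by $z$ on a Hilbert space of vector-valued holomorphic functions with a banded kernel and an orthonormal basis of polynomials. We derive this theorem from one short lemma, using only the root test and the spectral radius formula. For locally finite trees we obtain exactly their disc. For the remaining trees, the radius defined in their paper equals zero, and the lower bound asserted for it fails. Replacing a sum by a supremum repairs the statement and gives the largest possible disc in all cases.
\end{abstract}

\maketitle

\section{Preliminaries}

Weighted shifts on directed trees were introduced by Jab{\l}o\'nski, Jung and Stochel \cite{JJS}. Chavan and Trivedi \cite[Theorem 2.7]{CT} showed that, for left-invertible shifts on rooted trees of finite branching index, the analytic model of Shimorin \cite{Sh} lives on an explicit disc, has a multi-diagonal kernel, and has an orthonormal basis of polynomials. The purpose of this note is to give a short, self-contained proof of their theorem. All references to \cite{CT} are to its arXiv version.

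We write $\mathbb D_r$ for the open disc of radius $r$ about $0$, $r(T)$ for the spectral radius of an operator $T$, and $\bigvee$ for closed linear span. A \emph{reproducing kernel Hilbert space} is a Hilbert space of vector-valued functions on which every point evaluation is bounded.

Let $S$ be a bounded left-invertible operator on a Hilbert space. Its \emph{Cauchy dual} is $S':=S(S^*S)^{-1}$. Put $L:=S'^*$ and $E:=\ker S^*$, and let $P$ be the orthogonal projection onto $E$. The operator $SL=S(S^*S)^{-1}S^*$ is the orthogonal projection onto $\ran S=E^\perp$. Thus
\begin{equation}\label{alg}
LS=I,\qquad L|_E=0,\qquad PS=0,\qquad P=I-SL.
\end{equation}

A \emph{rooted directed tree} $\mathscr T$ is given by a countable set $V$, a vertex $\rt\in V$, and a parent map $\mathsf{par}\colon V\setminus\{\rt\}\to V$ whose iterates $\mathsf{par}^{\langle n\rangle}$ lead every vertex to $\rt$. The number of steps needed from $v$ is its \emph{depth} $n_v$. Let $\childn{n}{u}$ be the set of all $v$ with $\parentn{n}{v}=u$, and let $\child u:=\childn1u$ be the set of \emph{children} of $u$. The tree is \emph{locally finite} if every $\child u$ is finite.

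Let $\{e_u\}_{u\in V}$ be the standard basis of $l^2(V)$. For $W\subseteq V$, we regard $l^2(W)$ as a subspace of $l^2(V)$. The \emph{weighted shift} $S=S_\lambda$ with weights $\lambda_v\geq0$ is given by
\[
Se_u=\sum_{v\in\child u}\lambda_ve_v\qquad(u\in V).
\]
We assume throughout that $S$ is bounded and left-invertible. The vectors $Se_u$ have disjoint supports, so $S^*Se_u=\|Se_u\|^2e_u$. Hence $S'$ is the weighted shift with weights $\lambda'_v:=\lambda_v/\|Se_{\parent v}\|^2$, and
\begin{equation}\label{power}
S'^ne_u=\sum_{v\in\childn nu}\lambda'_v\lambda'_{\parent v}\cdots\lambda'_{\parentn{n-1}v}\,e_v .
\end{equation}

The proof in \cite{CT} starts from the description of $\ker S^*$ in \cite[Proposition 3.5.1]{JJS}. It obtains convergence from a Cauchy--Schwarz estimate over overlapping blocks of generations. It then quotes from \cite{Sh} the injectivity of the model map, the formula for the kernel, and the duality between analyticity and the wandering subspace property. Later work extends Shimorin's model to annuli \cite{P}, studies bounded point evaluations \cite{T}, and establishes the wandering subspace property for all bounded shifts on rooted trees (\cite[Proposition 1.3.4]{CPT}; see also \cite{BDPP}). We know of no other proof of the whole theorem.

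We keep Shimorin's map, which is in fact forced (Proposition \ref{sharp}), and we shorten the argument in three places.
\begin{itemize}
\item The space $E$ is never computed. It is enough to notice that $e_v\in\ran S$ when $v$ is an only child.
\item The sum defining the radius in \cite{CT} is recognized as the squared Hilbert--Schmidt norm of $S'^n$ on the first few generations. The corresponding operator norm bounds the $n$-th coefficient of the model map. Convergence is then the root test, and the lower bound for the radius is the spectral radius formula.
\item Density of the polynomials is read off from the orthonormal basis. No duality theorem or wandering subspace theorem is needed.
\end{itemize}

The theorem is stated in Section 2 and proved in Section 3. Section 4, on which the proof does not depend, shows that the disc cannot be enlarged and gives an example.

\section{Main Result: Statement and a Consequence}

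The \emph{branching index} $\kT$ is the least integer $k\geq0$ such that no vertex of depth at least $k$ has two or more children. We assume that such an integer exists. For $n\geq 0$, put
\[
W_n:=\{v\in V: n\leq n_v\leq n+\kT\}=\bigsqcup_{u\in W_0}\childn nu .
\]
By \eqref{power},
\[
\sigma_n:=\sum_{v\in W_n}\big(\lambda'_v\lambda'_{\parent v}\cdots\lambda'_{\parentn{n-1}v}\big)^2=\sum_{u\in W_0}\|S'^ne_u\|^2 .
\]

\begin{definition}
Let $s_n:=\sup_{u\in W_0}\|S'^ne_u\|$, and set
\[
r_\lambda:=\liminf_{n\to\infty}\sigma_n^{-1/(2n)},\qquad
\rho_\lambda:=\liminf_{n\to\infty}s_n^{-1/n}.
\]
\end{definition}

The number $r_\lambda$ is the \emph{radius of convergence} of \cite[Definition 2.5]{CT}. The number $\rho_\lambda$ results from replacing the sum over $W_0$ by a supremum.

\begin{proposition}\label{radii}
The following hold.
\begin{enumerate}
\item[(i)] $1/r(S')\leq\rho_\lambda\leq\|S\|$.
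\item[(ii)] $r_\lambda=\rho_\lambda$ if $\mathscr T$ is locally finite, and $r_\lambda=0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $S^*S'=I$, we have $\|S\|^{-n}\leq\|S'^ne_u\|\leq\|S'^n\|$ for all $u$. This and the spectral radius formula give (i). If $\mathscr T$ is locally finite, then $W_0$ is finite and $s_n^2\leq\sigma_n\leq\card(W_0)\,s_n^2$. Otherwise some vertex, necessarily of depth less than $\kT$, has infinitely many children. Then $W_0$ is infinite, and $\sigma_n\geq\sum_{u\in W_0}\|S\|^{-2n}=\infty$.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a bounded left-invertible weighted shift on a rooted directed tree $\mathscr T$ with $\kT<\infty$, and let $E=\ker S^*$. Then $\rho_\lambda\, r(S')\geq1$, and
\[
(Uf)(z):=\sum_{n\geq0}(PS'^{*n}f)\,z^n
\]
defines a unitary map $U$ from $l^2(V)$ onto a $z$-invariant reproducing kernel Hilbert space $\mathscr H$ of $E$-valued holomorphic functions on $\mathbb D_{\rho_\lambda}$. It satisfies $US=\mathscr M_zU$, where $\mathscr M_z$ is multiplication by $z$. It sends each $g\in E$ to the constant function $g$, so $\mathscr E:=U(E)$ is the space of all $E$-valued constants. Moreover:
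\begin{enumerate}
\item[(i)] The kernel $\kappa\colon\mathbb D_{\rho_\lambda}\times\mathbb D_{\rho_\lambda}\to B(E)$ of $\mathscr H$ satisfies $\kappa(\cdot,w)g\in\mathscr H$ and
\[
\inp{Uf}{\kappa(\cdot,w)g}_{\mathscr H}=\inp{(Uf)(w)}{g}_E\qquad(f\in l^2(V),\ g\in E).
\]
\item[(ii)] With $C_{i,j}:=PS'^{*i}S'^j|_E\in B(E)$,
\[
\kappa(z,w)=I_E+\sum_{\substack{i,j\geq1\\|i-j|\leq\kT}}C_{i,j}\,z^i\overline w^{\,j}\qquad(z,w\in\mathbb D_{\rho_\lambda}).
\]
\item[(iii)] $\mathscr H=\bigvee\{z^ng:g\in\mathscr E,\ n\geq0\}$.
\item[(iv)] $\{Ue_v\}_{v\in V}$ is an orthonormal basis of $\mathscr H$, and each $Ue_v$ is a polynomial with at most $\kT+1$ non-zero coefficients.
\end{enumerate}
\end{theorem}

By Proposition \ref{radii}(ii), this contains the theorem of Chavan and Trivedi.

\begin{corollary}[{\cite[Theorem 2.7]{CT}}]
Whenever $\mathbb D_{r_\lambda}$ is non-empty, that is, whenever $\mathscr T$ is locally finite, Theorem \ref{main} holds verbatim with $r_\lambda$ in place of $\rho_\lambda$.
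\end{corollary}

\begin{remark}\label{correction}
In \cite{CT}, the statement with $r_\lambda$ is also asserted for trees that are not locally finite. For these it cannot hold as printed, since $r_\lambda=0$ contradicts the claim $r_\lambda r(S')\geq1$. The discrepancy arises in the proof of \cite[Lemma 3.2]{CT}, where the products of weights run all the way to the root instead of having $n$ factors. Theorem \ref{main} gives all the intended conclusions for these trees too, with the radius $\rho_\lambda$.
\end{remark}

\section{Proof of the Main Theorem}

Consider the operators
\[
A_n:=PL^n\colon l^2(V)\to E,\qquad\text{whose adjoints are}\qquad A_n^*=S'^n|_E .
\]

\begin{lemma}\label{band}
For every $n\geq0$, we have $\ran A_n^*\subseteq l^2(W_n)$ and $\|A_n\|\leq s_n$. In particular, $A_n$ vanishes on $l^2(V\setminus W_n)$.
\end{lemma}

\begin{proof}
If $v\notin W_0$, then $\parent v$ has depth at least $\kT$, so $v$ is its only child. Thus $\lambda_ve_v=Se_{\parent v}\neq0$, and so $e_v\perp E$. Every $g\in E$ is therefore supported in $W_0$, and
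\[
A_n^*g=\sum_{u\in W_0}g(u)\,S'^ne_u .
\]
The vectors $S'^ne_u$ in this sum have norm at most $s_n$, and they are supported in the pairwise disjoint subsets $\childn nu$ of $W_n$. Hence $A_n^*g\in l^2(W_n)$ and $\|A_n^*g\|\leq s_n\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\rho_\lambda r(S')\geq1$ is part of Proposition \ref{radii}(i). By Lemma \ref{band} and the root test, the series
\[
A(z):=\sum_{n\geq0}A_nz^n
\]
converges absolutely in operator norm on $\mathbb D_{\rho_\lambda}$. So $(Uf)(z)=A(z)f$ is holomorphic there.

Suppose that $Uf=0$. Then $PL^nf=0$ for all $n$, which by \eqref{alg} means that $L^nf=SL^{n+1}f$. Hence $f=S^nL^nf$ for all $n$. Every vector in $\ran S^n$ vanishes at the vertices of depth less than $n$, so $f=0$. We may thus give $\mathscr H:=\ran U$ the inner product that makes $U$ unitary. Evaluation at $w$ is then the bounded operator $A(w)U^{-1}$.

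By \eqref{alg}, $A_0S=0$ and $A_{n+1}S=A_n$, so that $USf=z\,Uf$. Also $Ug=g$ for $g\in E$, because $Lg=0$.

(i) Put $\kappa(z,w):=A(z)A(w)^*$. Then $\kappa(\cdot,w)g=UA(w)^*g\in\mathscr H$, and
\[
\inp{Uf}{\kappa(\cdot,w)g}_{\mathscr H}=\inp{f}{A(w)^*g}=\inp{(Uf)(w)}{g}_E .
\]

(ii) Multiplying the two absolutely convergent series, we see that the coefficient of $z^i\overline w^{\,j}$ in $\kappa(z,w)$ is $A_iA_j^*=C_{i,j}$. If $|i-j|>\kT$, then $W_i\cap W_j=\emptyset$, and $A_iA_j^*=0$ by Lemma \ref{band}. Finally, $C_{0,0}=I_E$, while $C_{0,i}^*=C_{i,0}=PL^i|_E=0$ for $i\geq1$.

(iv) The vectors $Ue_v$ form an orthonormal basis because $U$ is unitary. By Lemma \ref{band}, the coefficient $A_ne_v$ of $z^n$ in $Ue_v$ is zero unless $n_v-\kT\leq n\leq n_v$.

(iii) Each $z^ng=US^ng$ lies in $\mathscr H$. By (iv), the linear span of these functions contains an orthonormal basis.
\end{proof}

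\begin{remark}
The map $U$, the use of $P=I-SL$ to find its kernel, and the formula for $\kappa$ are due to Shimorin \cite[Sections 1 and 2]{Sh}. The factorization of $\kappa$ into norm-convergent series also appears in \cite[Section 3]{P}. The inclusion $E\subseteq l^2(W_0)$, its use for (ii) and (iv), and the observation on $\ran S^n$ come from \cite[Section 3]{CT}. All of these have been proved above rather than quoted.
\end{remark}

\section{Sharpness of the Radius and an Example}

The next result shows that no statement of the form of Theorem \ref{main} holds on a larger disc. The appeal to uniform boundedness is standard (cf. \cite[Section 3]{P}).

\begin{proposition}\label{sharp}
Let $\widetilde U$ be a unitary map from $l^2(V)$ onto a reproducing kernel Hilbert space of $E$-valued holomorphic functions on $\mathbb D_r$, where $r>0$. Suppose that $\widetilde US=\mathscr M_z\widetilde U$ and that $\widetilde Ug=g$ for all $g\in E$. Then $r\leq\rho_\lambda$, and $\widetilde Uf=(Uf)|_{\mathbb D_r}$ for all $f\in l^2(V)$.
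\end{proposition}

\begin{proof}
Write $k=\kT$. Taking adjoints in \eqref{alg} gives $P=I-S'S^*$, and hence
\[
\sum_{i=0}^{k}S'^iPS^{*i}=I-S'^{\,k+1}(S^*)^{k+1}.
\]
For $u\in W_0$ we have $(S^*)^{k+1}e_u=0$, so $S'^ne_u=\sum_{i=0}^kS'^i(S'^nP)S^{*i}e_u$. Therefore
\begin{equation}\label{reverse}
s_n\leq c\,\|A_n\|,\qquad\text{where } c:=\sum_{i=0}^k\|S'^i\|\,\|S^i\|.
\end{equation}

The finite sums $f=\sum_nS^ng_n$ with $g_n\in E$ are dense in $l^2(V)$ by Theorem \ref{main}(iii). For such $f$, both $Uf$ and $\widetilde Uf$ equal the polynomial $\sum_ng_nz^n$, and $g_n=A_nf$. Fix $0<t<r$. By the uniform boundedness principle, there is a constant $M$ such that $\|(\widetilde Uf)(z)\|\leq M\|f\|$ for all $f\in l^2(V)$ and $|z|=t$. Cauchy's estimates give $\|A_nf\|\leq Mt^{-n}\|f\|$ on the dense set above, so $\|A_n\|\leq Mt^{-n}$. By \eqref{reverse}, $t\leq\rho_\lambda$, and thus $r\leq\rho_\lambda$. Finally, for each $z\in\mathbb D_r$, the bounded operators $f\mapsto(\widetilde Uf)(z)$ and $A(z)$ agree on a dense set, and hence everywhere.
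\end{proof}

The quantity actually estimated in the proof of \cite[Lemma 3.2]{CT} is
\[
\tau_n:=\sum_{m=n}^{n+\kT}\|S'^me_{\rt}\|^2 .
\]
One might hope to repair the statement discussed in Remark \ref{correction} by using $\tau_n$ in place of $\sigma_n$. The following example, on the tree of \cite[Example 4.6]{CT}, rules this out.

\begin{example}
Let $V=\{\rt\}\cup\{(i,j):i,j\geq1\}$, with $\parent{1,j}=\rt$ and $\parent{i+1,j}=(i,j)$. Then $\kT=1$. Choose the weights so that
\[
\lambda_{(i,j)}^2=\begin{cases}
3\cdot4^{-j}&\text{if } i=1,\\
1/2&\text{if } 2\leq i\leq j+1,\\
1&\text{if } i>j+1.
\end{cases}
\]
Every $\|Se_u\|^2$ equals $1$ or $1/2$, so $S$ is bounded and left-invertible. By \eqref{power}, for $n\geq1$,
\[
\|S'^ne_{(1,j)}\|^2=2^{\min(n,j)},\qquad
\|S'^ne_{\rt}\|^2=\sum_{j\geq1}3\cdot4^{-j}\,2^{\min(n-1,j)}\in[1,3].
\]
Consequently,
\[
r_\lambda=0,\qquad\rho_\lambda=\frac1{\sqrt2},\qquad\lim_{n\to\infty}\tau_n^{-1/(2n)}=1 .
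\]
Theorem \ref{main} provides a model with tridiagonal kernel on $\mathbb D_{1/\sqrt2}$. By Proposition \ref{sharp}, there is no such model on the unit disc.
\end{example}

\end{document}
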